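\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\per}{\mathfrak{p}}
\DeclareMathOperator{\Area}{Area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Least area fibers with principal curvatures close to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A least area fiber of a closed fibered hyperbolic $3$-manifold has a principal curvature of size at least one, and Farre and Vargas Pallete bounded this curvature away from one along certain families. We show that no such bound holds in all genera. For every large $g$ there are infinitely many hyperbolic mapping tori of genus $g$ in which every least area fiber has principal curvatures at most $1+(\log g)^{C}/g^4$.
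\end{abstract}
\maketitle

\section{Introduction}

When a closed hyperbolic $3$-manifold fibers over the circle, the homotopy class of the fiber contains a surface of least area \cite{SY,SU}, and this surface is embedded \cite{FHS}. We call it a \emph{least area fiber}. This note asks how little a least area fiber can bend. We write $\pm k$, with $k\ge0$, for the principal curvatures of a minimal surface.

Uhlenbeck \cite{Uh} showed that a closed minimal surface with $k<1$ is quasi-Fuchsian, so that $\max k\ge1$ on a minimal fiber. Huang and Lowe \cite{HL} proved that $k\le1$ implies geometric finiteness, and Nguyen, Schlenker and Seppi \cite{NSS} that it implies the surface is quasi-Fuchsian. The inequality is therefore strict. Breslin \cite{Br} bounded $\max k$ away from one in terms of the genus and the injectivity radius; see also \cite{HL}.

Farre and Vargas Pallete \cite{FVP}, building on Hass \cite{Ha}, used area minimization to treat families in which the injectivity radius tends to zero. Suppose that the monodromy $\psi$ and a simple curve $\alpha\subset\Sigma$ satisfy $i(\alpha,\psi(\alpha))>5|\chi(\Sigma)|$. They prove that along any sequence of mapping tori that drills $\alpha$, the least area fibers have $\max k\ge\mu$ for some $\mu>1$. It is natural to ask whether a single $\mu>1$ works for all least area fibers. We show that none does, so the constant one in Uhlenbeck's bound is optimal even for area minimizers.

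\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. For every sufficiently large $g$, there are infinitely many closed hyperbolic $3$-manifolds fibering over the circle with fiber of genus $g$ in which every least area fiber $S$ satisfies
\begin{equation}\label{eq:main}
\max_S k\le 1+\frac{(\log g)^{C_0}}{g^4}.
\end{equation}
\end{theorem}

Such examples occur among the families considered in \cite{FVP}.

\begin{theorem}\label{thm:drill}
Let $\Sigma$ be a closed surface of sufficiently large genus $g$. There are a pseudo-Anosov map $\psi$ and a simple curve $\alpha\subset\Sigma$ with $i(\alpha,\psi(\alpha))>5|\chi(\Sigma)|$ such that the mapping tori of $T_\alpha^l\circ\psi$, $l\ge0$, are hyperbolic and drill $\alpha$, and all of their least area fibers satisfy \eqref{eq:main}.
\end{theorem}

Here is the idea. A fiber can pass a rank-$2$ cusp on either side, by arching over one of two complementary annuli in the cusp torus. An arch over a nearly straight strip has $k$ close to one. We make one annulus a thin strip that bends very slowly, so that it touches its own translate in one place only. The other annulus is then wide almost everywhere, and the arch over the thin strip has much less area than its competitor. The tangencies let us complete this picture to a fibered manifold. We have no control on the geometry of the completion, so we arrange that a surface can enter it only after giving up many thin arches.

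Section \ref{sec:strip} studies the arches and contains the curvature estimate. In Section \ref{sec:caps} we close off the ends of the manifold that carries them, with an arbitrarily small change in its geometry. In Section \ref{sec:tori} we assemble the mapping tori and locate their least area fibers. Section \ref{sec:further} records what is not proved here.

\section{Area minimizers over a thin strip}\label{sec:strip}

We use coordinates $(x,y,t)$ on the upper half-space. The letters $c$ and $C$ denote positive universal constants, which may change from line to line.

Let $H$ be a geometrically finite hyperbolic manifold homeomorphic to the product of a surface of finite type with $\RR$. Call $E\subset H$ \emph{admissible} if it contains a neighborhood of the bottom conformal boundary and misses a neighborhood of the top one. Let $\per(H)$ be the infimum of the perimeters of admissible sets. Nearest point retraction shows that truncating an admissible set along the boundary of a neighborhood of the convex core decreases its perimeter. Hence minimizers exist, and their boundaries lie in the convex core. We use the standard regularity theory \cite{Gi}: locally minimizing sets satisfy uniform density estimates, and their boundaries are smooth and subconverge smoothly with multiplicity one.

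An intersection of minimizers is a minimizer, by submodularity of perimeter. So a finite group of isometries preserving top and bottom has an invariant minimizer. Applied to deck groups, this shows that minimizers lift to minimizers in finite regular covers. By residual finiteness, their preimages in $\HH^3$ minimize perimeter under all compactly supported changes.

If a surface is invariant under translation in $x$, then $\partial_x$ is a principal direction, with curvature equal to the vertical component of the Euclidean unit normal. Therefore
\begin{equation}\label{eq:parabolic}
\text{a minimal surface tangent to a parabolic Killing field has } k\le1.
\end{equation}
Our model is the parabolic catenoid $\cK$ \cite{dCD}, which also appears as the borderline case in \cite{NSS}. It is the concave graph $t=f(y)$ over $|y|<\frac12$ with $f^2\sqrt{1+f'^2}=f(0)^2$ and $f(\pm\frac12)=0$. On $\cK$ we have $k=f^2/f(0)^2$, which as a function of $y$ has a unique and nondegenerate maximum $1$ at $y=0$.

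\begin{lem}\label{lem:catenoid}
A locally minimizing set $E\subset\HH^3$ with $\{y^2+t^2<\frac14\}\subset E\subset\{|y|\le\frac12\}$ is bounded by $\cK$.
\end{lem}

\begin{proof}
The density estimate bounds $t$ on $\partial E$. The dilates $\lambda\cK$ foliate $\HH^3$. On $\partial E$ the function $\lambda$ lies between positive constants and tends to $1$ uniformly as $t\to0$. Suppose its supremum or infimum is $\lambda_0\ne1$. After translating in $x$ and passing to a limit, we may assume $\lambda_0$ is attained. The strong maximum principle gives $\lambda_0\cK\subset\partial E$, which is impossible near $t=0$.
\end{proof}

Let $n\equiv2\pmod4$ be large, and put
\[
r=(\log n)^{-2},\qquad L=nr,\qquad \tau_n=r^{-5}L^{-2}.
\]
For $|\tau|\le\tau_n$, let $z_\tau:\RR\to\CC$ be the unit speed curve with $z_\tau(0)=0$ and $\arg z_\tau'(0)=\tau L/4$ whose curvature is $L$-periodic, equal to $-\tau$ on $(0,L/2)$ and to $\tau$ on $(L/2,L)$. It has slope $O(\tau L)=o(1)$ and is invariant under a real translation $L_\tau$. Moreover $z_{-\tau}=\overline{z_\tau}$.

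To each $v=lr\pm\frac i2$, $l\in\ZZ$, associate the \emph{vertex} $v(\tau)=z_\tau(lr)\pm\frac i2z_\tau'(lr)$. Through two consecutive vertices on the same side, draw the circle tangent to the normal lines of $z_\tau$ through those vertices. These circles have diameter $r(1+O(\tau))$ and form two necklaces $\cC^+$ and $\cC^-$ of tangent circles. Let $h_v$ be the M\"obius map which sends $v$ to $v(\tau)$, and sends $v-r$ and $v+r$ to the points diametrically opposite $v(\tau)$ on the preceding and following circles. It carries the two circles at $v$ to the two circles at $v(\tau)$. Up to a Euclidean motion, and in the coordinate $(z-v)/r$, it is an analytic function of $\tau$ with bounded derivatives, equal to the identity at $\tau=0$.

Let $D_\tau\subset\HH^3$ be the region above the hemispheres on all these circles, and let $H_\tau$ be the double of $D_\tau/\langle z\mapsto z+L_\tau\rangle$ along its faces. The strip between the necklaces descends to an annulus $A_0$ with $2n$ ideal vertices. The double $Q$ of $A_0$ is a torus with $2n$ punctures, and $H_\tau\cong Q\times\RR$. We take the strip to lie on the bottom, and the two outer regions on the top. Write $S_\tau$ for the boundary of any minimizer in $H_\tau$, and $\widetilde S_\tau$ for its preimage in $\HH^3$.

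\begin{lem}\label{lem:limits}
Let $n\to\infty$ and $|\tau|\le\tau_n$. Let $p$ stay within bounded hyperbolic distance of both $D_\tau$ and the convex hull of the limit set. Let $v(\tau)$ be the vertex nearest to $p$ in the Euclidean metric, at distance $d$. If $d\to\infty$, then the hyperbolic distance from $p$ to $\widetilde S_\tau$ tends to infinity. If $d$ is bounded, then $h_v^{-1}\widetilde S_\tau$ and $\cK$, both based at $h_v^{-1}p$, subconverge smoothly with multiplicity one to the same limit, which is a plane or a copy of $\cK$.
\end{lem}

\begin{proof}
The minimizing set contains every half-space over a round disk in the bottom domain of discontinuity, and misses every half-space over a round disk in the top one. The finite part of the limit set lies in the disks of the necklaces.

Suppose $d/r\to\infty$ and rescale by $d$. The necklaces converge to one or two lines, in which the vertices become dense. The height of $p$ is comparable to $d$, since otherwise $p$ would tend to an ideal point off these lines and so recede from the convex hull. If $d\to\infty$, we see one line with the top domain on both sides, so the limiting set is null. If $d\to0$, we see one line with top and bottom on opposite sides, so the limit is a half-space. In the remaining case Lemma \ref{lem:catenoid} applies.

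Suppose $d/r$ is bounded and rescale by $r$. The necklace through $v(\tau)$ converges to a straight one, whose reflection group is Fuchsian of the first kind. A point off the limiting line has a neighborhood covered by at most two images of an ideal polygon under fixed words in these reflections, and this persists for large $n$. So the two sides of the line are the limits of the top and bottom domains. This settles the case in which $p$ has height comparable to $r$. Otherwise $p$ tends to a point of the line in no open disk, hence to the vertex. Send the vertex to $\infty$, so that its two circles become the lines $x=0$ and $x=1$. All the other disks then lie in a bounded set. By reflection, the limit set lies in a horizontal band of bounded width, with top and bottom on opposite sides. The height of $p$ now tends to infinity, so the limit is again the plane over the line. Finally, $\cK$ is smoothly asymptotic to the planes $y=\pm\frac12$ as $t\to0$.
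\end{proof}

\begin{prop}\label{prop:arch}
For large $n$ and $\tau=\tau_n$, every $S_\tau$ is a copy of $Q$ properly homotopic to a level surface, and
\[
\sup_{S_\tau}k\le1+r^{-C}\tau_n^2,\qquad \Area(S_\tau)\le4\pi n-cL.
\]
\end{prop}

\begin{proof}
We begin with the straight strip. Choose $S_0$ invariant under translation by $r$, under the reflection $\varsigma:y\mapsto-y$, and under the doubling involution. By Lemma \ref{lem:limits}, $\widetilde S_0\cap D_0$ is a uniformly small perturbation of $\cK\cap D_0$. So $S_0$ is a level copy of $Q$. Over $|y|\le\frac14$ it is a graph $t=f_n(x,y)$, even in $y$ and $r$-periodic in $x$, and $f_n\to f$ smoothly.

The function $w=\partial_xf_n$ solves a homogeneous linear elliptic equation with uniformly controlled coefficients, and it vanishes somewhere on each segment of length $r$ parallel to the $x$-axis. The interior gradient estimate on disks of radius $\rho$ gives
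\[
\sup_{|y|\le s}|w|\le\frac{Cr}{\rho}\sup_{|y|\le s+\rho}|w|\qquad(s+\rho\le\tfrac14).
\]
Take $\rho=2Cr$ and iterate. Then $w$ and $\nabla w$ are $O(e^{-c/r})$ on $|y|\le\frac18$. The curve $y=0$ is a line of curvature by symmetry, so $k=1+O(e^{-c/r})$ along it. Let $\kappa_0$ denote $k^2$ on $\widetilde S_0$. By evenness and smooth convergence to $\cK$, on $\widetilde S_0\cap D_0$ we have
\begin{equation}\label{eq:straight}
\kappa_0\le1+Ce^{-c/r}-cy^2.
\end{equation}

For large $n$, the Jacobi operator $J=\Delta-2(1-k^2)$ of $\widetilde S_0$ satisfies
\begin{equation}\label{eq:jacobi}
\|u\|_{C^{4,1/2}}\le C\|Ju\|_{C^{2,1/2}}\qquad\text{for all }u\in C^{4,1/2}(\widetilde S_0).
\end{equation}
Otherwise Schauder estimates and Lemma \ref{lem:limits} would produce a Jacobi field on a plane or on $\cK$ that attains a positive maximum. There $k\le1$ and $k\not\equiv1$, so this contradicts the strong maximum principle.

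Next we express the bending as a change of metric. Let $U$ be the $1$-neighborhood of $\widetilde S_0$. By Lemma \ref{lem:limits} and its proof, $y$ and $t$ are bounded on $U\cap D_0$, and $t\ge cr$ there outside the Euclidean balls of radius $r/100$ about the vertices. Choose a partition of unity $\{\chi_v\}$ near $U\cap D_0$, indexed by the vertices and equivariant under $\varsigma$ and translation by $r$, such that:
\begin{itemize}
\item $\chi_v=1$ on the ball just mentioned about $v$, and $\chi_v=0$ beyond Euclidean distance $C$ from $v$;
\item near each face only the functions of its two vertices are nonzero, and they are invariant under reflection in that face;
\item the hyperbolic $C^{12}$ norms of the $\chi_v$ are at most $r^{-C}$.
\end{itemize}
This only requires functions varying on the Euclidean scale $r$. In the hyperboloid model, let $\Phi_\tau(p)$ be the normalization of $\sum_v\chi_v(p)h_v(p)$. For each face, the maps $h_v$ of its two vertices conjugate its reflection to the reflection in the corresponding face of $D_\tau$. So $\Phi_\tau$ extends by reflections to a smooth equivariant map $U\to\HH^3$.

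Near the vertices $\Phi_\tau$ is an isometry. Any other point of $U\cap D_0$ is within hyperbolic distance $C\log(1/r)$ of the point at height $r$ over each relevant vertex. In a frame at such a point, the relevant matrices $h_v^{-1}h_{v'}$ therefore have first and second $\tau$-derivatives bounded by $r^{-C}$. Thus $\Phi_\tau$ is locally $o(1)$-close to $h_v$, and the pullback $\gamma_\tau$ of the hyperbolic metric satisfies
\begin{equation}\label{eq:metric}
\|\partial_\tau\gamma_\tau\|_{C^{10}}+\|\partial_\tau^2\gamma_\tau\|_{C^{10}}\le r^{-C},\qquad \gamma_{-\tau}=\varsigma^*\gamma_\tau.
\end{equation}

Apply Lemma \ref{lem:limits} to $S_\tau$ and to its image under the doubling involution. It shows that $\widetilde S_\tau$ is the image under $\Phi_\tau$ of the normal graph of a function $u_\tau$ on $\widetilde S_0$, with $\|u_\tau\|_{C^{4,1/2}}=o(1)$. The resulting covering $S_0\to S_\tau$ induces an isomorphism onto $\pi_1H_\tau$, so it is a diffeomorphism. This proves the topological assertion. Since $k\ge\frac12$ on a band of area at least $cL$, the Gauss--Bonnet formula $\int(1+k^2)=4\pi n$ gives the area bound.

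Take $S_{-\tau}$ to be the image of $S_\tau$ under $\varsigma$, so that $u_{-\tau}=u_\tau\circ\varsigma$. The minimal surface equation has the form
\[
Ju_\tau=\mathcal D(\gamma_\tau-\gamma_0)+O\big(\|u_\tau\|_{C^{4,1/2}}^2+\|\gamma_\tau-\gamma_0\|_{C^{10}}^2\big)
\]
in $C^{2,1/2}$, where $\mathcal D$ is linear and uniformly bounded. By \eqref{eq:jacobi} and \eqref{eq:metric} we get $\|u_\tau\|\le r^{-C}\tau$. Adding the equations for $\tau$ and $-\tau$ then gives $\|u_\tau+u_{-\tau}\|\le r^{-C}\tau^2$. Let $\kappa_\tau$ be the function $k^2$ of $\widetilde S_\tau$, pulled back to $\widetilde S_0$. It is minus the determinant of the shape operator, so it depends smoothly on the metric and the graph. Hence
\[
\|\kappa_\tau-\kappa_0\|_{C^1}\le r^{-C}\tau,\qquad |\kappa_\tau+\kappa_\tau\circ\varsigma-2\kappa_0|\le r^{-C}\tau^2.
\]
In particular $|\kappa_\tau-\kappa_0|\le r^{-C}\tau^2$ along $y=0$. Together with \eqref{eq:straight}, this gives
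\[
\kappa_\tau\le1+Ce^{-c/r}+r^{-C}\tau^2+r^{-C}\tau|y|-cy^2\le1+r^{-C'}\tau^2
\]
for $|y|\le\frac18$, and $\kappa_\tau<1$ on the rest of $\widetilde S_0\cap D_0$. The other half of the double is treated in the same way.
\end{proof}

From now on $\tau=\tau_n$. We place a translate $\cC^-+\omega$ above $\cC^+$, with its trough resting on the crest of $\cC^+$. Along the arc containing the crest, the circles of $\cC^+$ have a common radius $\varrho$, and their centers $p_i$ are equally spaced on a circle. One of them, say $p_0$, is at the top, because $n\equiv2\pmod4$. A half turn exchanges the two necklaces, so the centers along the trough of $\cC^-+\omega$ have the form $w-p_l$. Choose $\omega$ so that $p_0,p_1,w-p_0$ form an equilateral triangle pointing up. Then $|w-p_i-p_l|=2\varrho$ for $(i,l)=(0,1),(0,0),(1,0)$. The distance is larger for all other pairs: this follows from strict convexity if $i+l\in\{0,1\}$, and from comparing $x$-coordinates otherwise. So the two necklaces have exactly three tangencies per period, and these enclose two triangular interstices.

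The necklaces divide the torus $\CC/\langle L_\tau,\omega\rangle$ into $A_0$ and a second annulus $A_1$, pinched at three points. Let $\Pi$ be the quotient by this lattice of the region above all translates of the hemispheres. It is a solid torus minus its core, with boundary made of $A_0$, $A_1$ and the two rows of faces. Its double $G$ along the faces is geometrically finite, and
\[
G\cong (Q\times\RR)\setminus(\alpha_1\cup\alpha_2),
\]
where $\alpha_1,\alpha_2$ are level copies of the cores of the two halves of $Q$. The bottom conformal boundary is $Q$. On top, the three tangencies give parabolic curves $\beta_1,\beta_2,\beta_3$, each of which crosses both $\alpha_1$ and $\alpha_2$. The two interstices double to pairs of pants meeting along $\beta_2$. Their union $W$ is a four-holed sphere bounded by $\beta_1$, $\beta_3$ and two punctures of $Q$. Put $F=Q\setminus W$.

A copy of $Q$ in $G$ may pass below or above each of $\alpha_1$ and $\alpha_2$. We record this by a \emph{state} $ab\in\{0,1\}^2$, with $0$ for below, and write $G_{ab}$ for the corresponding cover. Let $\Pi_a$ be the region above the two necklaces bordering one lift of $A_a$, modulo $L_\tau$. Then $G_{ab}$ consists of $\Pi_a$ and a mirror copy of $\Pi_b$, glued along their faces. In $\Pi_1$ the annulus $A_1$ lies on the top, and the two outer regions lie on the bottom. Note that $G_{00}=H_{\tau_n}$. Put $\per=\per(G_{00})$.

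\begin{lem}\label{lem:gap}
For large $n$ there is $\delta\ge cL$ such that $4\pi n\ge\per+\delta+4\pi$, and $\per(G_{ab})\ge\per+\delta+4\pi$ whenever $ab\ne00$.
\end{lem}

\begin{proof}
Let $E$ be a minimizer in $G_{ab}$. Its perimeter in a copy of $\Pi_0$ is at least $\per/2$, since that half of $E$ can be doubled. By Proposition \ref{prop:arch}, it suffices to show that its perimeter in a copy of $\Pi_1$ is at least $2\pi n-CrL$.

Slice $\Pi_1$ by the planes $x=\mathrm{const}$, discarding those within $r^2L$ of the crest. In the remaining slices the two necklaces are at distance $d\ge c\tau(r^2L)^2=c/r$. Let $t_1(x),t_2(x)$ be the greatest heights of their hemispheres in the slice. In a generic slice, $\partial E$ has an odd number of endpoints on each necklace. So it contains an arc joining the two necklaces, or else an unbounded arc from each. Along an arc of greatest height $T$, the Euclidean length element satisfies
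\[
t^{-2}ds\ge(t^{-2}-T^{-2})|dt|+T^{-2}|dy|.
\]
A joining arc therefore has
\[
\int t^{-2}ds\ge\frac1{t_1}+\frac1{t_2}-\frac4T+\frac d{T^2}\ge\frac1{t_1}+\frac1{t_2}-\frac4d.
\]
Two unbounded arcs give at least $1/t_1+1/t_2$. Now integrate in $x$ and use the coarea formula. The $x$-projections of adjacent disks overlap by $O(r\tau^2L^2)$, so each retained circle contributes $\pi-O(\tau L)$ to $\int(1/t_1+1/t_2)\,dx$. We discarded $O(rL)$ of the $2n$ circles, the term $4/d$ costs $O(rL)$, and $n\tau L=r^{-6}\le rL$. The bound follows.
\end{proof}

\section{Capping geometrically finite ends}\label{sec:caps}

In this section $n$ is fixed. We enlarge $G$ to a manifold bounded by thrice-punctured spheres. The first step combines Bers' counting argument for degenerate groups \cite{Be} with approximation by maximal cusps, in the spirit of \cite{Mc91}. If $\eta$ is a puncture of a surface $Y$, write $Y\cup_\eta P$ for the result of attaching a pair of pants along $\eta$.

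\begin{lem}\label{lem:cap}
Let $\rho$ be a geometrically finite Kleinian surface group of $Y$ whose top conformal boundary is all of $Y$. Let $\mathcal A$ be its possibly empty multicurve of bottom parabolics. There are geometrically finite surface groups $\rho_j$ of $Y\cup_\eta P$ such that $\rho_j|_{\pi_1Y}\to\rho$ and:
\begin{enumerate}
\item the bottom parabolics of $\rho_j$ are $\mathcal A\cup\eta$, and its bottom conformal boundary is that of $\rho$ together with $P$;
\item the top parabolics of $\rho_j$ form a pants decomposition, each curve of which crosses $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize so that $\rho(\eta)$ is $z\mapsto z+1$. We may assume that the top component of the domain of discontinuity $\Omega(\rho)$ contains an upper half-plane, and that a bottom component contains a lower half-plane. For $\xi\in\CC$, extend $\rho$ to a representation $\rho^\xi$ of $\pi_1(Y\cup_\eta P)$ by conjugating a fixed Fuchsian pants group by $z\mapsto z+\xi$, so that its limit circle is $\RR+\xi$.

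Let $\mathcal U$ be the set of $\xi$ for which $\rho^\xi$ is a geometrically finite surface group whose only accidental parabolics are $\mathcal A\cup\eta$, all on the bottom. It is open \cite{Mar}, and it contains an upper half-plane by the combination theorem \cite{Mas}. For $\xi\in\overline{\mathcal U}$ the circle $\RR+\xi$ misses the bottom components of $\Omega(\rho)$, so $\mathcal U$ misses a lower half-plane. Traces are polynomials in $\xi$, so new parabolics occur for only countably many $\xi$. Choose $\xi\in\partial\mathcal U$ outside this countable set. Then $\rho^\xi$ is discrete and faithful, and has no new parabolics.

The curves of $\mathcal A$ lie on the bottom for $\rho^\xi$, as they do for its subgroup $\rho$. So does $\eta$. Otherwise $\RR+\xi$ would also miss the top component of $\Omega(\rho)$, and so would lie in the limit set of $\rho$. As $\rho$ is geometrically finite, a loxodromic of $\pi_1P$ would then have a power in $\pi_1Y$, contradicting faithfulness. The bottom ends are thus carried by geometrically finite subgroups. Since $\xi\notin\mathcal U$, the top end is degenerate, with an ending lamination $\lambda$ filling $Y\cup_\eta P$.

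Choose pants decompositions converging to $\lambda$. Eventually all their curves cross $\eta$. Thurston's hyperbolization theorem gives groups $\rho_j$ with these top parabolics, satisfying (1). Since $\eta$ and $\lambda$ bind the surface, the $\rho_j$ subconverge by the Double Limit Theorem \cite{Th}. The limit has top invariant $\lambda$ by \cite[Theorem 1.1]{BBCM}. It has the same bottom conformal boundary as the $\rho_j$, by compactness of the univalent maps that uniformize this boundary. By the Ending Lamination Theorem \cite{BCM}, the limit is $\rho^\xi$.
\end{proof}

Put $\eta_F=\beta_1$, and let $\eta_Q$ be a puncture of $Q$ not in $W$. A \emph{cap} for $Y\in\{F,Q\}$ is a pared product $(Y\cup_{\eta_Y}P)\times[0,1]$ of the following kind. On its inner side the curve $\eta_Y$ is parabolic. On its outer side the parabolic curves form a pants decomposition, and all of them cross $\eta_Y$.

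\begin{prop}\label{prop:caps}
There are finite volume hyperbolic manifolds $B_j$, bounded by totally geodesic thrice-punctured spheres, that are obtained topologically by gluing a cap to $G$ along the top surface $F$ and another along the bottom surface $Q$. They can be chosen so that the cover of $B_j$ (with its Fuchsian ends attached) corresponding to $\pi_1G$ is $(1+o(1))$-bilipschitz to $G$ as $j\to\infty$.
\end{prop}

\begin{proof}
Topologically, $G$ is $G_{00}$ glued underneath $G_{11}$ along the two components $V_1,V_2$ of $Q\setminus(\alpha_1\cup\alpha_2)$. The subgroups of $V_1$, $V_2$ and $F$ are quasi-Fuchsian, because each $\beta_i$ crosses each $\alpha_l$. Apply Lemma \ref{lem:cap} to the group of $F$, and upside down to $G_{00}$. We must glue the two resulting manifolds to $G_{11}$ along $F$ and $V_1\sqcup V_2$.

Let $X$ be the conformal boundary of $G_{11}$, regarded as a point in the Teichm\"uller space of $V_1\sqcup V_2\sqcup F$. Let $\sigma$ be the skinning map of $G_{11}$, and let $\sigma_j$ be the product of the skinning maps of the two new manifolds. Lemma \ref{lem:cap} says that $\sigma_j\sigma(X)\to X$. Skinning maps do not expand the Teichm\"uller metric. Moreover $\|d\sigma\|<1$ at each point, since the pared manifold $G_{11}$ is not an interval bundle over its conformal boundary \cite{Mc90}. So the maps $\sigma_j\sigma$ are uniform contractions on a fixed ball about $X$, and they have fixed points $X_j\to X$. By the combination theorems, a fixed point gives a geometrically finite structure on the glued manifold \cite{Mas,Mc90}. Let $B_j$ be its convex core.

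The representations of $\pi_1G_{00}$ and $\pi_1G_{11}$ converge to the original ones. So do the M\"obius maps matching their quasi-Fuchsian subgroups, and hence the representations of $\pi_1G$ converge. Parabolics stay parabolic. By Marden's stability theorem \cite{Mar}, these are quasiconformal deformations of $G$ with dilatation tending to $1$. Such deformations are realized by bilipschitz maps with constants tending to $1$ \cite{Mc96}.
\end{proof}

We write $G^j_{ab}$ for the corresponding deformations of $G_{ab}$. Then $\per(G^j_{ab})\to\per(G_{ab})$.

\section{Mapping tori and their least area fibers}\label{sec:tori}

Fix a large genus $g$. Let $m=\lceil(\log g)^3\rceil$, let $n$ be the largest integer with $n\equiv2\pmod4$ and $2mn<g$, and put $h=g-1-2mn<8m$. Since $\delta\ge cnr$, $\per\le4\pi n$ and $mr\to\infty$, for large $g$ we have
\begin{equation}\label{eq:budget}
\delta>4\pi h,\qquad (m-2)\delta>4\per+4\pi h.
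\end{equation}
In this section $g$ stays fixed, and $o(1)$ refers to $j\to\infty$.

Take copies $Q_i^\pm=W_i^\pm\cup F_i^\pm$ of $Q$, for $i\in\ZZ/m$, and regard their punctures as boundary curves. Form a surface $T_i$ by gluing $Q_i^+$ to $Q_i^-$ along the $2n-2$ boundary curves outside $W_i^\pm$. At one of these curves in $T_1$, insert a surface of genus $h$ with two boundary components. Then use the remaining boundary curves to join $W_i^+$ to $W_{i+1}^+$ and $W_i^-$ to $W_{i+1}^-$. The result is a closed oriented surface $\Sigma$ of genus $g$, containing two connected subsurfaces $Y^\pm=\bigcup_iW_i^\pm$.

Let $\cP^0$ be a multicurve cutting $\Sigma$ into the $Q_i^\pm$ and $2h$ pairs of pants. Let $\cP^\pm$ be a pants decomposition containing $\cP^0$ and the curves $\beta_1,\beta_2,\beta_3$ of every $Q_i^\pm$. We represent all curves by geodesics of a fixed hyperbolic metric on $\Sigma$.

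We now stack hyperbolic pieces over subsurfaces of $\Sigma$, much as in Minsky's model \cite{Mi}. A \emph{block} over a connected subsurface $Z$ is the pared product $Z\times[0,1]$ in which $\partial Z$ is parabolic, as are pants decompositions on the bottom and top with no curve in common. It has a finite volume metric with totally geodesic boundary. Let $Z$ be a connected union of pants of $\cP^+$. A \emph{layer} over $Z$ is a block starting from $\cP^+$, followed by its mirror image. We choose it so that each of its \emph{middle curves}, those on the mirror, crosses every curve of $\cP^+$ interior to $Z$. Fix one layer for each $Z$. A \emph{tower} over $Z$ is a stack of $j$ copies of this layer.

Think of the second coordinate of $\Sigma\times\RR$ as time. At time $0$, place $G$ over each $Q_i^+$, and $G$ upside down over each $Q_i^-$. Above these put a tower over each $W_i^+$, then one layer over $Y^+$, and then \emph{rounds} $R_1^+,\dots,R_m^+$, defined as follows. Choose unions of pants
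\[
Y^+=Z_0\subset Z_1\subset\dots\subset Z_q=Y^+\cup T_i,
\]
where $Z_s$ is obtained by making one boundary curve $\eta_s$ of $Z_{s-1}$ interior. Do this so that $F_i^+$ is first entered across its curve $\eta_F$, and $Q_i^-$ across its curve $\eta_Q$. The round $R_i^+$ consists of towers over
\[
Z_0,\ Z_1,\ \dots,\ Z_q,\ \dots,\ Z_1,\ Z_0,
\]
in this order, with two insertions. When $\eta_s$ first enters $F_i^+$ or $Q_i^-$, we insert the cap of that surface from $B_j$ just before the first tower over $Z_s$. Its pair of pants $P$ is the adjacent one in $Z_{s-1}$. The cap is followed by two blocks over the same subsurface, which restore the decomposition $\cP^+$.

For negative time make the same construction, with signs and time reversed. Each copy of $G$ together with its two caps is a copy of $B_j$, and all other pieces are blocks. They meet along totally geodesic thrice-punctured spheres, which are rigid and so can be glued isometrically, as in \cite{Ad}. We obtain a finite volume manifold $X_j$ with totally geodesic boundary. Repeated reflection in its top and bottom gives a complete periodic hyperbolic manifold $\widehat N_j$. Fix an integer $\nu\ge1$, and let $N_j$ be the quotient of $\widehat N_j$ by $\nu$ periods.

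Each cusp of $\widehat N_j$ has rank $2$. It lies over a curve of $\Sigma$ and lives for a bounded interval of time, from the piece that creates it to the next piece containing the curve in its interior. (The cusps $\alpha_1,\alpha_2$ live within $G$.) Shrinking these intervals to points identifies $\widehat N_j$ with the complement of a family of level curves in $\Sigma\times\RR$. Filling each cusp of $N_j$ along a slope $1/l$, relative to the framing by levels, gives a mapping torus $M$ of a product of Dehn twists. If all the coefficients $l$ are large, then $M$ is hyperbolic and the cores are distinct closed geodesics. Write $\widehat M\cong\Sigma\times\RR$ for its infinite cyclic cover.

\begin{lem}\label{lem:graph}
A closed embedded surface $S\subset\widehat N_j$ which is isotopic to a fiber in such an $\widehat M$ is isotopic in $\widehat N_j$ to the graph of a function $\Sigma\to\RR$. Moreover,
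\begin{equation}\label{eq:order}
\text{if two cusps cross and the earlier one is above $S$, then so is the later one.}
\end{equation}
\end{lem}

\begin{proof}
We may slide level curves vertically past curves disjoint from them. This preserves framings, so the levels remain fibers of $\widehat M$. Two cusps over the same curve are always separated by a cusp that crosses it.

Suppose \eqref{eq:order} fails for an earlier cusp $\zeta$ and a later cusp $\zeta'$. We may assume that no chain of crossings passes between them, and slide them to consecutive levels. They then still cross in $\widehat M$, with $\zeta$ on the lower level. Since $\zeta$ is above $S$ and $\zeta'$ is below, $\zeta$ is homotopic into the upper end of $\widehat M\setminus\zeta'$. The fundamental group of this manifold splits along $\Sigma\setminus\zeta'$ into an upper and a lower copy of $\pi_1\Sigma$. An element conjugate into both copies is conjugate into an edge group. So $\zeta$ can be homotoped off $\zeta'$ in $\Sigma$, a contradiction.

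By \eqref{eq:order}, we can slide the curves until those below $S$ are exactly those at negative levels. Take a slab containing $S$ and level zero. Consider the vertical annulus from the lowest negative core $\zeta$ in the slab to the bottom of the slab. Remove its inessential intersections with $S$ in the usual way. Each remaining subannulus above $S$ is parallel into $S$ through a solid torus \cite{Wa}. This solid torus contains no core, since no other core is homotopic to a power of $\zeta$. So $S$ can be isotoped off the annulus, and $\zeta$ can be slid out of the slab. Repeat this below and above. In the end $S$ and level zero lie in a product region free of cores, where they are isotopic \cite{Wa}.
\end{proof}

Take any sequence of fillings of $N_j$ in which all coefficients tend to infinity, with a least area fiber in each. These fibers are embedded. By \cite[Theorem 2.5]{FVP}, embedded incompressible area minimizers of bounded genus in such a sequence stay within bounded distance of the thick part. By the curvature estimate for stable surfaces \cite{Sc}, they subconverge smoothly to a closed stable minimal surface of genus $g$ in $N_j$. Let $S_j$ be a lift of any such limit to $\widehat N_j$. It is homotopic to a graph, which identifies it with $\Sigma$ and determines which cusps are above it. Thus \eqref{eq:order} holds for $S_j$.

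Every graph is a fiber in all the fillings. Take the graph near time $0$ which has state $00$ in every copy of $G$. Homotope its pieces to the surfaces of Proposition \ref{prop:arch} and to totally geodesic pants, joined by annuli of arbitrarily small area deep in the cusps. This shows that
\begin{equation}\label{eq:upper}
\Area(S_j)\le2m\per+4\pi h+o(1).
\end{equation}

From now on we pass freely to subsequences in $j$. Call a curve \emph{short} if its length on $S_j$ tends to zero. We use the usual consequence of the Margulis lemma and $\pi_1$-injectivity: a point of $S_j$ where the injectivity radius of $\widehat N_j$ is very small lies on a very short essential loop in $S_j$, with bounds depending only on $g$. A cusp \emph{borders} a layer over $Z$ if it lies over a curve of $\partial Z$ and is alive during that layer.

\begin{lem}\label{lem:short}
Suppose that a cusp $\eta$ borders at least $j/3$ layers whose middle curves are on the side of $S_j$ opposite to $\eta$. Then its curve is short, and is homotopic from $S_j$ into that cusp. In particular this holds if $\eta$ borders at least $j/3$ layers with middle curves above $S_j$, and as many with middle curves below.
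\end{lem}

\begin{proof}
In each of these layers take a proper arc from $\eta$ to the cusp of a middle curve, using the same arc in all copies of a layer. Each arc meets $S_j$. By the monotonicity formula and the bound $\Area(S_j)\le4\pi(g-1)$, only boundedly many of the arcs meet $S_j$ in any fixed compact subarc. An intersection far out toward a middle curve gives a very short geodesic of $S_j$ homotopic into that cusp, and there are at most $3g-3$ of these. So $S_j$ goes arbitrarily deep into $\eta$, and has arbitrarily short loops homotopic into it. Projecting to $\Sigma$ shows that these loops are powers of the curve of $\eta$.
\end{proof}

Consider a subsurface of $S_j$ bounded by short parabolic geodesics. We can lift it to the cover given by its fundamental group and cone its boundary to the cusps, which adds area $o(1)$. The resulting surface bounds an admissible set modulo $2$. So a pair of pants of this kind has area at least $2\pi-o(1)$, and a copy of $Q$ whose cover is $G_{ab}^j$ has area at least $\per(G_{ab})-o(1)$.

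\begin{prop}\label{prop:locate}
All curves of $\cP^0$ are short and parabolic. Each piece $Q_i^\pm$ of $S_j$ has cover $G_{00}^j$ and area $\per+o(1)$. Each of the other $2h$ pieces has area $2\pi+o(1)$.
\end{prop}

\begin{proof}
Fix a curve $\zeta^\pm$ of $\cP^0$ interior to $Y^\pm$. By \eqref{eq:order}, the cusps over $\zeta^\pm$ which are below $S_j$ all precede those which are above. Consider a round of sign $\pm$ in $\widehat N_j$, possibly a mirror copy. Call it \emph{above} $S_j$ if the cusp over $\zeta^\pm$ alive at its start is above $S_j$. Call it \emph{below} $S_j$ if the one alive at its end is below. At most one round of each sign is neither. Call $i$ \emph{exceptional} if it is the index of such a round, so that at most two indices are exceptional.

If a round is above $S_j$, then so are all of its middle curves, by \eqref{eq:order}. The same holds with ``below''. If $R_i^+$ itself is above $S_j$, then every cusp created during it is above $S_j$. Only the curves of a cap need comment. Such a curve contains an arc in $P$ with both ends on $\eta_s$. This arc meets the middle curves of the preceding layer, because those pass through $P$ and miss $\eta_s$. The curves created in $R_i^+$ fill $Y^+\cup T_i$, so all later cusps that meet the interior of $T_i$ are above $S_j$ too. The symmetric statements hold when $R_i^-$ is below $S_j$.

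The rounds of index $i$ occur in the order $\dots,R_i^-,R_i^+,\overline{R_i^+},\overline{R_i^-},\dots$, where a bar denotes a mirror image. If $i$ is not exceptional, there are two consecutive ones with the first below $S_j$ and the second above. There are two cases.

Suppose first that they are mirror images, say $R_i^+$ and $\overline{R_i^+}$. Between them, a single cusp over $\eta_s$ borders the last tower over $Z_{s-1}$ and its mirror image. The two curves of $\partial T_i$ in $W_i^-$ likewise border the two towers over $Z_q$. By Lemma \ref{lem:short}, all pants of $\cP^+$ in $T_i\setminus W_i^+$ have short boundary. So the part of $S_j$ over $T_i$ has area at least
\[
8\pi n-4\pi-o(1)\ge2\per+\delta-o(1).
\]

Otherwise the two rounds are $R_i^-$ and $R_i^+$ in one copy of $X_j$. We then call $i$ \emph{central} in that copy. A curve of $\cP^0$ interior to $T_i$ has a cusp which borders a tower in each of these rounds, so it is short. The sides of the cusps $\alpha_1,\alpha_2$ give a state to each of $Q_i^+$ and $Q_i^-$, read upside down for the latter. We claim that each contributes area at least $\per-o(1)$ in state $00$, and at least $\per+\delta-o(1)$ in any other state. By symmetry, consider $Q_i^+$. Its two boundary curves in $W_i^+$ border the tower over $Y^-\cup T_i$ in $R_i^-$, which is below $S_j$. They also border the tower over $W_i^+$.

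If the state $ab$ is not $11$, then by \eqref{eq:order} the curves $\beta_1,\beta_2,\beta_3$ and all curves of the tower over $W_i^+$ are above $S_j$. So $\partial Q_i^+$ is short. Among the cusps meeting the interior of $Q_i^+$, those later than $\alpha_1,\alpha_2$ are above $S_j$ and the earlier ones are below. The graph over $Q_i^+$ can therefore be moved vertically into the copy of $G$, and its cover is $G_{ab}^j$. The claim follows from Lemma \ref{lem:gap}.

Suppose the state is $11$. By \eqref{eq:order}, either the first third of the tower over $W_i^+$ is below $S_j$, or the last third is above. In the first case $\beta_1$ and $\beta_3$ are short, since they also border the first tower of $R_i^+$. We then take the piece $F_i^+$ of $S_j$. In the second case $\partial Q_i^+$ is short, and so is each of $\beta_1,\beta_3$ that lies below $S_j$. We then take the piece $Q_i^+$, cut along those curves. In either case the coned piece lifts to the cover whose convex core is that of $G_{11}^j$ with the tower attached along the two pants of $W$. There it is homologous modulo $2$ to $F$, possibly together with the top pants of the tower. So its intersection with $G_{11}^j$ minus the two Fuchsian ends separates the bottom conformal boundary from $F$. Adding parts of the two pants, of area at most $4\pi$, we obtain the boundary of an admissible set in $G_{11}^j$. The piece thus has area at least $\per(G_{11})-4\pi-o(1)$, and Lemma \ref{lem:gap} finishes the proof of the claim.

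Call $i$ \emph{intact} if it is central and both states are $00$. The subsurfaces used above have disjoint interiors. So if no index is intact, then
\[
\Area(S_j)\ge(m-2)(2\per+\delta)-o(1),
\]
which contradicts \eqref{eq:upper} and \eqref{eq:budget}. Hence some $i$ is intact. In its copy of $X_j$, the tower over $W_i^+$ is above $S_j$. By \eqref{eq:order}, so are the curves created by the layer over $Y^+$, and therefore all the rounds $R^+_1,\dots,R_m^+$. In the same way, all the rounds $R_1^-,\dots,R_m^-$ are below $S_j$. Thus every index is central in this copy. Since $\delta>4\pi h$, the bound \eqref{eq:upper} now forces every state to be $00$. All of $\cP^0$ is then short. The lower bounds for the areas of its pieces add up to the right side of \eqref{eq:upper}, so each is attained up to $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1+\epsilon$ be the curvature bound of Proposition \ref{prop:arch}. We have $\epsilon\le r^{-C}n^{-4}$ and $n\ge g/(3m)$, so $2\epsilon\le(\log g)^{C_0}/g^4$ for a universal $C_0$. We claim that
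\begin{equation}\label{eq:limsup}
\limsup_{j\to\infty}\ \max_{S_j}k\le1+\epsilon
\end{equation}
for every choice of the limits $S_j$. Let $p_j\in S_j$ be a point where $k$ is largest. By \cite{Sc}, the universal covers of the $S_j$, based at $p_j$, subconverge smoothly.

Suppose the injectivity radius of $S_j$ at $p_j$ is bounded below. Lift the piece containing $p_j$ to its cover. These covers converge to a manifold $H$, which is either $G_{00}$ or the Fuchsian manifold of a pair of pants. By the maximum principle, the piece lies in the convex hull of the convex core and of cusp neighborhoods receding to infinity. So the sets bounded by the coned pieces subconverge to an admissible set $E\subset H$. The points $p_j$ stay out of the cusps, so they subconverge as well. By Proposition \ref{prop:locate}, the areas of the coned pieces tend to $\per(H)$. Lower semicontinuity shows that $E$ is a minimizer and that their area measures converge to that of $\partial E$. The smooth limit of the unit balls about $p_j$ therefore lies in $\partial E$. This surface is totally geodesic or is one of those in Proposition \ref{prop:arch}, so $\lim k(p_j)\le1+\epsilon$.

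Suppose instead that the injectivity radius at $p_j$ tends to zero. The shortest loop at $p_j$ is homotopic to a curve of $\cP^0$ or into one of the pieces. Its holonomy is parabolic, since the closed geodesics in the covers of the pieces have length bounded below. These parabolics tend to the identity, and their normalized logarithms subconverge to a parabolic Killing field tangent to the limit surface. So $\lim k(p_j)\le1$ by \eqref{eq:parabolic}. This proves \eqref{eq:limsup}.

It follows that for some $j$, every possible limit $S_j$ has $\max k<1+2\epsilon$. Hence there is $l_0$ such that, in every filling of $N_j$ with all coefficients at least $l_0$, every least area fiber has $\max k<1+2\epsilon$. These fillings contain arbitrarily short geodesics, so they include infinitely many manifolds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drill}]
Pseudo-Anosov maps of $\Sigma$ have stable translation length on the curve complex bounded below in terms of $g$ \cite{MM}, and distance in the curve complex is bounded in terms of intersection number. So we can choose $\nu$ such that $i(\alpha,\varphi^\nu(\alpha))>5|\chi(\Sigma)|$ for every pseudo-Anosov $\varphi$ and every essential simple curve $\alpha$. Take $j$ and $l_0$ as above for this $\nu$, and fill every cusp of $N_j$ with coefficient $l_0$. The monodromy has the form $\psi=\varphi^\nu$. Let $\alpha$ be the core of one filling torus, and increase only its coefficient. With the appropriate sign convention for twists, this gives the mapping tori of $T_\alpha^l\circ\psi$. They drill $\alpha$ by the Dehn filling theorem, and all of them satisfy \eqref{eq:main}.
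\end{proof}

\section{Further discussion}\label{sec:further}

The exponent $4$ comes from two squares. A strip of length $L$ needs curvature only about $L^{-2}$ to touch its translate in one place while staying far from it elsewhere. The reflection symmetry of the straight strip then makes the excess of $k$ over one at most quadratic in that curvature. We prove no matching lower bound here, and we have not tried to optimize the power of $\log g$.

Our surfaces minimize area in their homotopy class, which is the setting of \cite{FVP}. The ordering \eqref{eq:order} uses that competitors are fibers, so the argument does not apply to surfaces minimizing area in the homology class of the fiber. It also relies on very short geodesics, so it leaves open whether there is a gap depending on the injectivity radius alone.

\begin{thebibliography}{BBCM}

\bibitem[Ad]{Ad} C. Adams, \emph{Thrice-punctured spheres in hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{287} (1985).

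\bibitem[Be]{Be} L. Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. \textbf{91} (1970).

\bibitem[Br]{Br} W. Breslin, \emph{Principal curvatures of fibers and Heegaard surfaces}, Pacific J. Math. \textbf{250} (2011).

\bibitem[BBCM]{BBCM} J. Brock, K. Bromberg, R. Canary and Y. Minsky, \emph{Convergence properties of end invariants}, Geom. Topol. \textbf{17} (2013).

\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II: The Ending Lamination Conjecture}, Ann. of Math. \textbf{176} (2012).

\bibitem[dCD]{dCD} M. do Carmo and M. Dajczer, \emph{Rotation hypersurfaces in spaces of constant curvature}, Trans. Amer. Math. Soc. \textbf{277} (1983).

\bibitem[FVP]{FVP} J. Farre and F. Vargas Pallete, \emph{Minimal area surfaces and fibered hyperbolic $3$-manifolds}, arXiv:2105.02631.

\bibitem[FHS]{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in $3$-manifolds}, Invent. Math. \textbf{71} (1983).

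\bibitem[Gi]{Gi} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem[Ha]{Ha} J. Hass, \emph{Minimal fibrations of hyperbolic $3$-manifolds}, arXiv:1512.04145.

\bibitem[HL]{HL} Z. Huang and B. Lowe, \emph{Beyond almost Fuchsian space}, arXiv:2104.11284.

\bibitem[Mar]{Mar} A. Marden, \emph{The geometry of finitely generated Kleinian groups}, Ann. of Math. \textbf{99} (1974).

\bibitem[Mas]{Mas} B. Maskit, \emph{Kleinian groups}, Springer, 1988.

\bibitem[MM]{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: Hyperbolicity}, Invent. Math. \textbf{138} (1999).

\bibitem[Mc90]{Mc90} C. McMullen, \emph{Iteration on Teichm\"uller space}, Invent. Math. \textbf{99} (1990).

\bibitem[Mc91]{Mc91} C. McMullen, \emph{Cusps are dense}, Ann. of Math. \textbf{133} (1991).

\bibitem[Mc96]{Mc96} C. McMullen, \emph{Renormalization and $3$-manifolds which fiber over the circle}, Ann. of Math. Stud. 142, 1996.

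\bibitem[Mi]{Mi} Y. Minsky, \emph{The classification of Kleinian surface groups, I: Models and bounds}, Ann. of Math. \textbf{171} (2010).

\bibitem[NSS]{NSS} M.-T. Nguyen, J.-M. Schlenker and A. Seppi, \emph{Weakly almost-Fuchsian manifolds are nearly-Fuchsian}, arXiv:2501.12277.

\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, \emph{Minimal immersions of closed Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{271} (1982).

\bibitem[Sc]{Sc} R. Schoen, \emph{Estimates for stable minimal surfaces in three-dimensional manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983.

\bibitem[SY]{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three-dimensional manifolds with nonnegative scalar curvature}, Ann. of Math. \textbf{110} (1979).

\bibitem[Th]{Th} W. Thurston, \emph{Hyperbolic structures on $3$-manifolds, II: Surface groups and $3$-manifolds which fiber over the circle}, arXiv:math/9801045.

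\bibitem[Uh]{Uh} K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, Seminar on minimal submanifolds, Ann. of Math. Stud. 103, 1983.

\bibitem[Wa]{Wa} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. \textbf{87} (1968).

\end{thebibliography}
\end{document}
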